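\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}

\title[An explicit regular set with little mass in tubes]{An explicit Ahlfors regular set\\ with little mass in every tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Orponen, Chen used random Cantor sets to show that some compact $(d-1)$-Ahlfors regular set in $\R^d$ has measure $O_t(w^t)$ in every tube of width $w$, for every $t<d-1$. We define such a set by a one-line formula in binary digits. The proof is deterministic and self-contained. It uses only Lagrange interpolation and a count of lattice points in a ball.
\end{abstract}

\maketitle

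\section{Introduction}

Let $d\ge2$. A \emph{tube of width $w>0$} is the $w/2$-neighbourhood of a line in $\R^d$. A set $E$ is \emph{$s$-Ahlfors regular} if $\cH^s(E\cap B(z,r))$ is comparable to $r^s$, uniformly for $z\in E$ and $0<r<\diam E$.

Chen \cite[Theorem 1.1]{Chen} proved that there is a compact $(d-1)$-Ahlfors regular set $E\subset\R^d$ such that
\begin{equation}\label{goal}
\sup_T\frac{\cH^{d-1}(E\cap T)}{w(T)^t}<\infty
\qquad\text{for every }0\le t<d-1,
\end{equation}
where the supremum is over all tubes $T$ and $w(T)$ is the width. (Negative $t$ is tacitly excluded in \cite{Chen}, since tubes may be arbitrarily wide.) We prove this theorem with an explicit set.

Put $m=d-1$. For $k\ge1$ define the linear map $A_k\colon\R^m\to\R^d$ by
\[
A_kx=(x,\;a_k\cdot x),\qquad a_k=(k^{-1},k^{-2},\dots,k^{-m}),
\]
and let
\begin{equation}\label{set}
E=\Big\{\sum_{j=1}^\infty 2^{-j}A_{\lceil\sqrt j\,\rceil}\,b_j\;:\;b_1,b_2,\ldots\in\{0,1\}^m\Big\}.
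\end{equation}
In the plane, $E$ consists of the points $\big(\sum_j 2^{-j}b_j,\ \sum_j 2^{-j}b_j/\lceil\sqrt j\,\rceil\big)$.

\begin{theorem}\label{main}
The set $E$ is compact and $(d-1)$-Ahlfors regular, and it satisfies \eqref{goal}. More precisely, there is $C=C(d)$ such that every tube $T$ of width $w\le1/2$ satisfies
\begin{equation}\label{quant}
\cH^{d-1}(E\cap T)\le (2L)^{C\sqrt L}\,w^{d-1},\qquad L=\log_2(1/w).
\end{equation}
\end{theorem}

The idea is as follows. Between the scales $2^{-(k-1)^2}$ and $2^{-k^2}$, the set is made of flat plates parallel to the hyperplane $A_k\R^m$. A nonzero polynomial of degree at most $m$ has at most $m$ roots, so a line is parallel to at most $m$ of these hyperplanes. At every other stage it crosses the plates, and so meets very little of each.

\subsection*{Previous results}
Carbery \cite{Ca} asked for which $(s,t)$ there is a set with $0<\cH^s(E)<\infty$ and $\cH^s(E\cap T)\le Cw(T)^t$ for all tubes. The condition $t\le\min\{s,d-1\}$ is necessary, and he showed that strict inequality suffices. Shmerkin and Suomala \cite{SS} obtained $t=d-1<s$, and Orponen \cite{Or} obtained $t=s<d-1$. The case $s=t=d-1$ is impossible by Carbery, Soria and Vargas \cite[Proposition 7]{CSV}, so the range in \eqref{goal} is sharp. Orponen asked whether, for $s=d-1$, one set can serve all $t<d-1$. Chen's theorem answers this.

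Chen's proof builds on \cite{CKLS,SS} and is related to the general theory in \cite{SS2}. It bounds exponential moments of the length of a line inside the approximations to a random Cantor set. It then passes from a finite net of lines to all lines by a geometric stability lemma, treats lines almost parallel to a coordinate hyperplane separately, and applies Borel--Cantelli along a sequence of exponents.

Two other approaches are relevant. Deterministic Frostman bounds for all projections of certain self-similar measures follow from work of Shmerkin \cite{Sh} and Corso and Shmerkin \cite{CS}, which rests on deep inverse theorems for convolutions. In the plane, Demeter and Zhang \cite[\S3]{DZ} iterate a finite configuration, whose existence is proved probabilistically, to get an $N^\varepsilon$ bound on tube counts. Their configuration depends on $\varepsilon$.

\subsection*{What is new}
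The existence statement is Chen's. To my knowledge, the example \eqref{set} and the proof below are new. The proof needs no probability, no net of lines, no special treatment of any direction and no auxiliary measure, and it quotes no theorem of fractal geometry. It is given in full in Section~\ref{proof}. Section~\ref{more}, which is not needed for Theorem~\ref{main}, shows that $E$ lies on a Lipschitz graph and extends the construction to other dimensions and codimensions. Chen also proves almost sure statements about his random model; those are separate results and are not reproved here.

The ingredients have precedents. Replacing plates by smaller tilted plates is the Venetian blind idea; see for example \cite{Fa}. Multiplying tube counts across scales is standard and appears in \cite{DZ}. Peres and Shmerkin \cite{PS} use directions that change with the scale to rule out exceptional projections. Our hyperplanes, and the Wronskian argument in Section~\ref{more}, are real analogues of the subspace designs of Guruswami and Kopparty \cite{GK}.

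\section{Proof of Theorem \ref{main}}\label{proof}

The constants $C$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $d$.

\subsection*{Step 1: regularity}
The set $E$ is a continuous image of $(\{0,1\}^m)^{\mathbb N}$, so it is compact. A \emph{$j$-piece} is a subset of $E$ obtained by prescribing $b_1,\dots,b_j$ in \eqref{set}; the only $0$-piece is $E$. Since $|A_kb|\le d$ for $b\in\{-1,0,1\}^m$, a $j$-piece has diameter at most $d2^{-j}$.

Let $\pi$ be the projection to the first $m$ coordinates. It sends the point in \eqref{set} to $\sum_j2^{-j}b_j$. So it maps the $j$-pieces onto the closed dyadic cubes of side $2^{-j}$ in $[0,1]^m$, one piece for each cube. Hence every $j$-piece $P$ satisfies
\begin{equation}\label{mass}
\cH^m(P)\asymp2^{-mj}.
\end{equation}
Indeed, the lower bound holds because $\pi$ does not increase $\cH^m$. For the upper bound, cover $P$ by $2^{m(i-j)}$ $i$-pieces and let $i\to\infty$.

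Given $z\in E$ and $0<r<\diam E\le d$, choose $j\ge1$ with $d2^{-j}<r\le 2d2^{-j}$. The ball $B(z,r)$ contains a $j$-piece. It meets only $O(1)$ of them, because its projection meets $O(1)$ dyadic cubes of side $2^{-j}$. By \eqref{mass}, $\cH^m(E\cap B(z,r))\asymp r^m$.

\subsection*{Step 2: a polynomial is rarely small}
Write $\|p\|$ for the sum of the absolute values of the coefficients of a polynomial $p$. Note that $\|p_1p_2\|\le\|p_1\|\,\|p_2\|$.

\begin{lemma}
If $\deg p\le D$, then all but at most $D$ of the integers $k\in\{1,\dots,n\}$ satisfy
\[
|p(1/k)|\ge\frac{\|p\|}{(D+1)(2n^2)^D}.
\]
\end{lemma}

\begin{proof}
For any set $K\subset\{1,\dots,n\}$ of size $D+1$, Lagrange interpolation gives
\[
p(X)=\sum_{k\in K}p(1/k)\prod_{l\in K\setminus\{k\}}\frac{X-1/l}{1/k-1/l}.
\]
Since $|1/k-1/l|\ge n^{-2}$, each linear factor has norm at most $2n^2$. Thus $\|p\|\le(D+1)(2n^2)^D\max_{k\in K}|p(1/k)|$, and the inequality cannot fail for every $k\in K$.
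\end{proof}

\subsection*{Step 3: counting pieces}
We claim that, for $n\ge1$,
\begin{equation}\label{count}
\text{a tube $T$ of width $w\le2^{-n^2}$ meets at most $(2n)^{Cn}$ of the $n^2$-pieces.}
\end{equation}

Let $v$ be a unit vector along $T$. The vector $\nu_k=(a_k,-1)$ has length $O(1)$ and is orthogonal to $A_k\R^m$. Also $v\cdot\nu_k=p(1/k)$, where
\[
p(X)=v_1X+\dots+v_mX^m-v_d,\qquad\|p\|\ge1.
\]
By the lemma, $|v\cdot\nu_k|\gtrsim n^{-2m}$ for all $k\le n$ with at most $m$ exceptions.

Fix $k\le n$ and a $(k-1)^2$-piece. Its \emph{children} are the $k^2$-pieces obtained by prescribing the next $2k-1$ digits. There are at most $4^{mn}$ children, and they are labelled by the distinct lattice points
\[
x=\sum_{(k-1)^2<j\le k^2}2^{-j}b_j\ \in\ \delta\Z^m,\qquad \delta=2^{-k^2}.
\]
Since $\lceil\sqrt j\,\rceil=k$ in this range, these digits contribute exactly $A_kx$ to \eqref{set}.

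Suppose that $k$ is not exceptional, and that the children labelled $x,x'$ contain points $z,z'\in T$. The earlier digits agree and the later ones contribute $O(\delta)$, so $z-z'=A_k(x-x')+O(\delta)$. As $w\le\delta$, we also have $z-z'=\lambda v+O(\delta)$ for some $\lambda\in\R$. Therefore
\begin{equation}\label{key}
A_k(x-x')=\lambda v+O(\delta).
\end{equation}
Take the inner product with $\nu_k$. The left side vanishes, so $|\lambda|\lesssim n^{2m}\delta$. Now \eqref{key} gives
\[
|x-x'|\le|A_k(x-x')|\lesssim n^{2m}\delta .
\]
The labels lie in $\delta\Z^m$, so at most $Cn^{2m^2}$ children meet $T$.

For exceptional $k$ we use the trivial bound $4^{mn}$. If a child meets $T$, so does its parent. Multiplying over $k=1,\dots,n$, we see that $T$ meets at most $(Cn^{2m^2})^n(4^{mn})^m$ of the $n^2$-pieces. This proves \eqref{count}.

\subsection*{Step 4: conclusion}
Let $T$ have width $w=2^{-L}\le1/2$, and put $n=\lfloor\sqrt L\rfloor$. Then $w\le2^{-n^2}\le2^{2n+1}w$. By \eqref{mass} and \eqref{count},
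\[
\cH^m(E\cap T)\lesssim(2n)^{Cn}\,2^{-mn^2}\le(2n)^{Cn}\,2^{m(2n+1)}\,w^m .
\]
Since $1\le n\le\sqrt L$, this gives \eqref{quant} after increasing $C$.

Finally, let $0\le t<m$. By \eqref{quant},
\[
\frac{\cH^m(E\cap T)}{w^t}\le2^{\,C\sqrt L\,\log_2(2L)-(m-t)L},
\]
which is bounded for $L\ge1$. For $w>1/2$ the ratio is at most $2^m\cH^m(E)<\infty$. This proves \eqref{goal}. \qed

\section{Complements}\label{more}

\begin{remark}
\emph{The set $E$ lies on a Lipschitz graph.} Let $z,z'\in E$ have digits $b_j,b_j'$, and suppose that $z_i<z_i'$ for all $i\le m$. Then
\[
z_d'-z_d=\sum_{i=1}^m\sum_{j\ge1}2^{-j}\lceil\sqrt j\,\rceil^{-i}\,(b'_{j,i}-b_{j,i})\ge0,
\]
because for each $i$ the first nonzero digit difference is $+1$ and the weights $\lceil\sqrt j\,\rceil^{-i}$ are nonincreasing in $j$. So the symmetric set $E-E$ misses the open orthants containing $\pm e$, where $e=(1,\dots,1,-1)$. It therefore misses an open double cone about $e$. This means that $E$ is the graph of a Lipschitz function over a subset of $e^\perp$.
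\end{remark}

Chen's random sets also satisfy bounds for neighbourhoods of higher-dimensional planes \cite[\S2]{Chen}. Our argument gives explicit regular examples there too. From now on $m$ need not equal $d-1$, and constants may also depend on $s$.

\begin{theorem}\label{general}
Let $m\in\{1,\dots,d-1\}$ and $0<s\le m$. There is an explicit compact $s$-Ahlfors regular set $F\subset\R^d$ such that, for every $0\le t<s$,
\[
\cH^s(F\cap S)\le C_t\,w^t
\]
whenever $S$ is the $w/2$-neighbourhood of an affine $(d-m)$-plane. In particular, every orthogonal projection of $F$ onto an $m$-plane has Hausdorff dimension $s$.
\end{theorem}

\begin{proof}
Put $q=d-m$. Identify $z\in\R^d$ with the polynomial $\sum_iz_iX^{d-i}$, and write $J_\theta f=(f(\theta),f'(\theta),\dots,f^{(q-1)}(\theta))$. For $x\in\R^m$, let $A_kx$ be $\sum_{i\le m}x_iX^{d-i}$ minus its Taylor polynomial of order $q-1$ at $1/k$. The maps $A_k$ are linear and uniformly bounded, with $\pi A_kx=x$ and $J_{1/k}A_kx=0$. Define $E$ by \eqref{set}. Step 1 applies, with another constant in the diameter bound.

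Let $V$ be the $q$-dimensional subspace parallel to the given plane, and let $f_1,\dots,f_q$ be an orthonormal basis of $V$. The Wronskian
\[
p(\theta)=\det(J_\theta f_1,\dots,J_\theta f_q)
\]
is a polynomial of degree at most $D=d^2$. It is nonzero. Indeed, a change of basis multiplies it by a nonzero constant, and for a monic basis with degrees $e_1<\dots<e_q$ its leading coefficient is the Vandermonde determinant $\prod_{i<l}(e_l-e_i)$. Orthonormal $q$-tuples form a compact set, so $\|p\|\gtrsim1$.

By the lemma, $|p(1/k)|\gtrsim n^{-2D}$ for all but at most $D$ values of $k\le n$. The matrix entries are $O(1)$, so for these $k$ Cramer's rule gives
\[
|u|\lesssim n^{2D}\,|J_{1/k}u|\qquad(u\in V).
\]
In Step 3, equation \eqref{key} becomes $A_k(x-x')=u+O(\delta)$ with $u\in V$. Applying $J_{1/k}$ gives $|u|\lesssim n^{2D}\delta$, and hence $|x-x'|\lesssim n^{2D}\delta$. So if $w\le 2^{-n^2}$, then $S$ meets at most $(Cn^{2Dm})^n(4^{mn})^D$ of the $n^2$-pieces. That is, \eqref{count} holds for $S$.

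Define the compact set $F\subset E$ by requiring $b_j=0$ unless $\lfloor sj/m\rfloor>\lfloor s(j-1)/m\rfloor$. Let $\mu$ be the image on $F$ of the uniform product measure on the free digits. Each permitted string $b_1,\dots,b_j$ has weight $2^{-m\lfloor sj/m\rfloor}\asymp2^{-sj}$. So the $j$-piece of such a string has $\mu$-measure $\gtrsim2^{-sj}$, while a Borel set meeting $N$ of the $j$-pieces has $\mu$-measure $\lesssim N2^{-sj}$.

The ball argument of Step 1 now gives $\mu(B(z,r))\asymp r^s$ for $z\in F$ and $0<r<\diam F$. A measure on $F$ with this property is comparable to $\cH^s|_F$ \cite[Theorem 6.9]{Ma}, so $F$ is $s$-Ahlfors regular. Step 4, with $s$ in place of $m$, gives the bound for $S$. Finally, every projection of $\mu$ onto an $m$-plane gives mass $O_t(r^t)$ to balls of radius $r$, for each $0\le t<s$. The last assertion follows from the mass distribution principle.
\end{proof}

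\begin{thebibliography}{99}

\bibitem{Ca} A. Carbery, \emph{Large sets with limited tube occupancy}, J. London Math. Soc. (2) \textbf{79} (2009), 529--543.

\bibitem{CSV} A. Carbery, F. Soria and A. Vargas, \emph{Localisation and weighted inequalities for spherical Fourier means}, J. Anal. Math. \textbf{103} (2007), 133--156.

\bibitem{Chen} C. Chen, \emph{Distribution of random Cantor sets on tubes}, Ark. Mat. \textbf{54} (2016), 39--54; arXiv:1410.1183.

\bibitem{CKLS} C. Chen, H. Koivusalo, B. Li and V. Suomala, \emph{Projections of random covering sets}, J. Fractal Geom. \textbf{1} (2014), 449--467.

\bibitem{CS} E. Corso and P. Shmerkin, \emph{Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$}, arXiv:2409.04608.

\bibitem{DZ} C. Demeter and R. Zhang, \emph{On the $N$-set occupancy problem}, arXiv:2403.10678.

\bibitem{Fa} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53} (1986), 48--64.

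\bibitem{GK} V. Guruswami and S. Kopparty, \emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016), 161--185.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Or} T. Orponen, \emph{On the tube occupancy of sets in $\R^d$}, Int. Math. Res. Not. (2015); arXiv:1311.7340.

\bibitem{PS} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Sets which are not tube null and intersection properties of random measures}, J. London Math. Soc. (2) \textbf{91} (2015); arXiv:1204.5883.

\bibitem{SS2} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018), no.~1195.

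\end{thebibliography}

\end{document}
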